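\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\rd}{\partial}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\pt}[1]{[\![#1]\!]}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The Bernstein Problem for Dirichlet Minimising \\
Multiple-Valued Functions on the Plane}
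\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the results and discussion}

A multiple-valued holomorphic function minimises Almgren's Dirichlet
integral \cite{A}, \cite{Sp}, and such functions are the standard
examples of minimisers with branch points. The Bernstein problem asks
for a converse. Is every minimiser on the whole plane which grows at
most polynomially holomorphic, once the average of its values has been
subtracted? Theorems of this kind for minimal surfaces are due to Morgan
\cite{Mo}, Micallef \cite{Mi} and Edelen, Franco Reyes and Minter
\cite{EFM}. As far as we know, the question for the Dirichlet integral
has not been answered. We shall show that the answer is no, and also
that counterexamples can occur only in very special circumstances.

Let $\calA_Q(\R^m)$ be the space of unordered $Q$-tuples
$\sum\pt{x_i}$ of points of $\R^m$. We call
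$f\in W^{1,2}_{\rm loc}(\C,\calA_Q(\R^m))$ an \emph{entire minimiser} if,
in every disc, it has the least Dirichlet integral for its boundary
values. We call it \emph{balanced} if the average of its values is
zero.\footnote{The average of a minimiser is harmonic, and adding one
harmonic function to all the values preserves the minimising property.
Nothing is lost, therefore, by considering only balanced functions.}
Its \emph{order} is
\[
\alpha:=\limsup_{R\to\infty}\frac{\log\max_{|z|=R}|f(z)|}{\log R}.
\]
Away from a discrete set, a minimiser is locally a sum $\sum\pt{f_i}$ of
harmonic sheets. We say that $f$ is \emph{holomorphic} if all the vectors
$\rd_zf_i(z)$ lie in one isotropic subspace of
$\C^m$.\footnote{A dot always denotes the complex \emph{bilinear}
extension of the scalar product of $\R^m$, and a subspace is isotropic
if this form vanishes on it.} Equivalently, there is a subspace of $\R^m$
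with an orthogonal complex structure $J$ such that every $df_i$ takes
values in this subspace and $\rd_yf_i=J\rd_xf_i$.

\begin{thm}\label{main}
Let $f\colon\C\to\calA_Q(\R^m)$ be a balanced entire minimiser of finite
order $\alpha$. Then $f$ is holomorphic if any one of the following
conditions holds:
\begin{enumerate}[(i)]
\item outside some disc, $f$ is the sum of two continuous functions, each
with fewer than $Q$ values;
\item $m<3(Q-1)$;
\item $\alpha<3-\frac1Q$.
\end{enumerate}
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}[(1)]
\item The number of branch points of $f$ is not assumed to be finite.
\item Condition (i) says that $f$ has more than one end. It places no
restriction on $Q$, $m$ or the finite number $\alpha$.
\item The closest results that we know concern the area. In \cite{EFM}
it is shown that entire area minimising surfaces in $\R^4$ with quadratic
area growth are algebraic. In \cite{Mi} it is shown that a complete
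oriented stable minimal surface in $\R^n$ of genus zero and finite total
curvature is holomorphic; see also \cite{ST}. In our problem the
projection to the plane is prescribed. A competitor cannot be
reparameterised, and we are free only to change the branched covering on
which it is defined.
\end{enumerate}
\end{rems}

This loss of freedom changes the answer. For two-valued functions we can
find the exact order at which holomorphicity breaks down.

\begin{thm}\label{two}
Every balanced entire minimiser $f\colon\C\to\calA_2(\R^m)$ of order
less than $7/2$ is holomorphic. On the other hand, if $\ep>0$ is small
enough, then
\begin{equation}\label{example}
f_\ep(z):=\sum_{\ze^2=z}
\Big[\!\!\Big[\big(\ze,\ \ze^3+\ep\bar\ze^{\,3},\
\ze^5-\tfrac65\ep\bar\ze,\ \ze^7\big)\Big]\!\!\Big]
\in\calA_2(\C^4)=\calA_2(\R^8)
\end{equation}
is a balanced entire minimiser of order $7/2$ which is not holomorphic.
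\end{thm}

\begin{cor}\label{cor}
Let $f\colon\C\to\calA_Q(\R^m)$ be a balanced entire minimiser of finite
order.
\begin{enumerate}[(a)]
\item If $f$ is homogeneous, then it is holomorphic.
\item The $2Q$-valued function obtained by counting each value of $f$
twice is an entire minimiser if, and only if, $f$ is holomorphic.
\end{enumerate}
\end{cor}

\begin{rems}\mbox{}
\begin{enumerate}[(1)]
\item By (b), the minimiser $f_\ep$ stops being a minimiser when it is
counted twice. Its minimality therefore cannot be proved by a
calibration of its graph.
\item Part (a) describes the tangent maps of minimisers in two
dimensions. It is close in spirit to Morgan's theorem \cite{Mo} that an
area minimising sum of oriented planes through the origin is complex, and
to the analysis of branch points by Micallef and White \cite{MW}.
\item We do not know whether non-holomorphic entire minimisers of finite
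order exist when $Q\geqslant3$. We make no claim about minimisers of
infinite order.
\end{enumerate}
\end{rems}

In \S\ref{infinity} we find the asymptotic form of an entire minimiser
and use it to assign a finite energy to each branched covering of the
plane with the same ends. In \S\ref{proof} we show that this energy is
constant on coverings of genus zero, and we deduce Theorem \ref{main} by
moving the branch points. Theorem \ref{two}, for which coverings of every
genus have to be controlled, is proved in \S\ref{more}.

\section{Behaviour at infinity and motivation for the proof of
Theorem \ref{main}}\label{infinity}

We write $\calG$ for the usual metric on $\calA_Q(\R^m)$, and $x\oplus T$
for the translate of $T\in\calA_Q(\R^m)$ by $x\in\R^m$. We shall use the
following facts about minimisers on plane domains. They can all be found
in \cite{DS}, in the introduction and in Chapters 3 and 5.
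\begin{enumerate}[(F1)]
\item A minimiser with given $W^{1,2}$ boundary values exists. Minimisers
are locally H\"older continuous, and a sequence of minimisers which is
bounded in $W^{1,2}$ has a subsequence which converges locally uniformly
to a function that is minimising on relatively compact subdomains.
\item The singular set of a minimiser is discrete. Away from it, $f$ is
locally a sum of harmonic sheets, any two of which are either identical
or nowhere equal.
\item $\Delta|f|^2=2|\nabla f|^2$, and
$\sum_i\rd_zf_i\cdot\rd_zf_i$ is holomorphic.
\item (Maximum principle.) Let $r$ be less than a quarter of the least
distance between distinct values of $T$. If a minimiser on a Lipschitz
domain satisfies $\calG(f,T)\leqslant r$ on the boundary, then it does so
throughout the domain.
\end{enumerate}
By (F2) and the removal of isolated singularities, there are a Riemann
surface $X$ (possibly disconnected), a proper holomorphic map $\pi$ of
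degree $Q$ from $X$ to the domain and a harmonic map $u\colon X\to\R^m$
such that $f=\pi_*u$. This means that $f(z)$ lists the values of $u$ on
$\pi^{-1}(z)$.

Let us say that a function on $\{|z|>R_0\}$ is \emph{locally minimising}
if, for some $\de>0$, it is minimising in each disc $|z-z_0|<\de|z_0|$
contained in its domain. This property survives when we add a harmonic
function, lift by $z=\ze^q$ or pass to a continuous summand.

\begin{prop}\label{expansion}
Let $f$ be locally minimising and of finite order on $\{|z|>R_0\}$. Then,
after increasing $R_0$, we can write $f$ as a finite sum
\begin{equation}\label{form}
f(z)=\sum_e\ \sum_{\ze^{q_e}=z}\re P_e(\ze)\oplus s_e(\ze),
\end{equation}
where $P_e(\ze)=\sum_{k\geqslant1}a_{e,k}\ze^k$ is a polynomial with
coefficients in $\C^m$, and $s_e$ is a multiple-valued function whose
energy over $\{R_0<|z|<R\}$ is $O(R^\de)$ for every $\de>0$.
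\end{prop}

\begin{proof}
We use induction on $Q$. The average of $f$ is the sum of the real part
of a polynomial, a multiple of $\log|z|$ and a bounded harmonic function.
So we may assume that $f$ is balanced, which also disposes of the case
$Q=1$.

Put $z=e^\sigma$, $\sigma=t+i\theta$, and
$h(t):=\int_0^{2\pi}|f|^2\,d\theta$. By (F3),
\[
h''=2\int(|f_t|^2+|f_\theta|^2)\,d\theta
\quad\text{and}\quad
\kappa:=\int(|f_t|^2-|f_\theta|^2)\,d\theta\ \text{ is constant.}
\]
In particular, $h$ is convex. If $h=O(e^{\de t})$ for every $\de>0$, then
the same is true of $h'$ and of the energy, and we may take a single
summand with $q_e=1$ and $P_e=0$.

Otherwise $\gamma:=\limsup(\log h)/2t$ is finite and positive, and
$h\to\infty$. Almgren's frequency $I:=h'/2h$ satisfies
\[
I'=\frac2h\int|f_t-If|^2\,d\theta-\frac\kappa h .
\]
The last term is integrable near $t=\infty$, because
$h''\geqslant2|\kappa|$. Hence $I$ has a limit, which must be $\gamma$,
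and the first term is integrable as well. By (F1), whenever
$t_j\to\infty$, the functions
\[
f_j(t,\theta):=h(t_j)^{-1/2}f(t_j+t,\theta)
\]
have a subsequence which converges locally uniformly to a non-zero,
balanced, locally minimising function $g$ with
$g(t,\theta)=e^{\gamma t}g(0,\theta)$. The singular set of $g$ is
discrete and invariant under translation in $t$, so it is empty. On the
$\sigma$-plane we therefore have
\[
g=\sum_{i=1}^kQ_i\pt{g_i},\qquad g_i=\re(c_ie^{\gamma\sigma}),\qquad
k\geqslant2 .
\]
The $g_i$ have period $2\pi Q!$ in $\theta$, so $\gamma Q!$ is an
integer, and there is $\de>0$ such that
$|g_i-g_l|\geqslant4\de e^{\gamma t}$ for $i\ne l$. Among all limits $g$
of this kind, we choose one for which $k$ is largest.

We claim that $\calG(f_j,g)<\de e^{\gamma t}$ for all $t\geqslant0$ when
$j$ is large. If not, then along a subsequence there is a first time
$T_j$ at which equality occurs, and $T_j\to\infty$. For $0<t<T_j$ the
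values of $f_j$ form $k$ separate clusters, one near each $g_i$, and the
average $v_{ij}$ of the $i$-th cluster is harmonic. After passing to a
further subsequence, $e^{-\gamma T_j}f_j(T_j+t,\theta)$ converges to a
positive multiple $\tilde g$ of a limit of the kind considered above,
and $\max_\theta\calG(\tilde g,g)=\de e^{\gamma t}$. By the choice of
$k$, each cluster of $\tilde g$ consists of a single sheet
$\re(\tilde c_ie^{\gamma\sigma})$ of multiplicity $Q_i$. Now
\[
\int_0^{2\pi Q!}e^{-\gamma\sigma}\,\rd_\sigma v_{ij}\,d\theta
\]
does not depend on $t$, by Cauchy's theorem. Evaluating it at $t=1$ and
at $t=T_j-1$, and letting $j\to\infty$, we obtain $\tilde c_i=c_i$.
Thus $\tilde g=g$, a contradiction.

It follows that $f$ splits into $k$ separate clusters for all large $t$.
They are permuted by $\theta\mapsto\theta+2\pi$. An orbit of length $q$
defines a locally minimising function of $z^{1/q}$ with fewer than $Q$
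values, and the inductive hypothesis applies to it.
\end{proof}

From now on $f$ is a balanced entire minimiser of finite order, and we
fix a representation \eqref{form}. We list each pair $(q_e,P_e)$ as many
times as $s_e$ has values, and call the entries of this list the
\emph{ends}. From here on $e$ runs over the ends, so that $\sum q_e=Q$.
Let $E$ be the number of ends. If $f$ satisfies condition (i) of Theorem
\ref{main}, we apply Proposition \ref{expansion} to the two summands
separately, and then $E\geqslant2$. Since $f$ is balanced,
\begin{equation}\label{balanced}
\sum_e\ \sum_{\ze^{q_e}=z}P_e(\ze)=0 .
\end{equation}
We let $V\subset\C^m$ be the span of all the coefficients $a_{e,k}$.

Suppose that $g$ is any function of the form \eqref{form} for $|z|>R_0$,
with the same ends as $f$. Write each of its sheets as $p+s$, where
$p=\re P_e$. We define
\[
\calE_R(g):=\Dir(g;B_R)-N(R)-2\oint_{|z|=R}s\cdot\rd_\nu p ,
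\]
where the integral is summed over the sheets, and $N(R)$ is the sum over
the ends of the energies of $\re P_e$ on $\{|\ze|^{q_e}<R\}$. By Green's
formula,
\begin{equation}\label{increment}
\calE_{R'}(g)-\calE_R(g)=\Dir(s;R<|z|<R').
\end{equation}
So $\calE(g):=\lim\calE_R(g)$ exists in $(-\infty,\infty]$. If $g$ has
the same $s$ as $f$ on $|z|=R$, then $\calE_R(f)\leqslant\calE_R(g)$.

Competitors for $f$ come from other coverings of the plane. A
\emph{filling} $Y$ is a compact connected Riemann surface with a
meromorphic function $\pi$ which has one pole of order $q_e$ for each end
$e$ and no other pole, together with a choice of the local co-ordinate
$\ze=\pi^{1/q_e}$ at each pole. The poles are regarded as punctures.
There is a harmonic map $u_Y\colon Y\to\R^m$, unique up to a constant,
whose expansion at the pole $e$ has the form
\[
u_Y=\re\Big(P_e(\ze)+\sum_{k\geqslant0}b_{e,k}\ze^{-k}\Big).
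\]
For this map, $\oint s\cdot\rd_\nu p=-\oint p\cdot\rd_\nu s
=\pi\re\sum k\,a_{e,k}\cdot b_{e,k}$ and $\oint s\cdot\rd_\nu s\to0$.
Therefore
\begin{equation}\label{EY}
\calE(Y):=\calE(\pi_*u_Y)=-2\pi\re\Gamma(Y),\qquad
\Gamma(Y):=\sum_{e,k}k\,a_{e,k}\cdot b_{e,k}.
\end{equation}

\begin{prop}\label{compare}
We have $\calE(f)\leqslant0$, and $\calE(f)\leqslant\calE(Y)$ for every
filling $Y$.
\end{prop}

\begin{proof}
We consider only radii $R$ for which the circle $|z|=R$ misses the
singular set, and put $\tau(R):=\oint_{|z|=R}|s_\theta|^2\,d\theta$. Over
this circle $s$ consists of finitely many closed loops. Interpolate
linearly over $\{R/2\leqslant|z|\leqslant R\}$ between each loop and its
mean value. By Wirtinger's inequality, this costs energy at most
$C\tau(R)$. On the inner circle we obtain one constant $c_e$ for each
end, and $\sum|c_e|^2\leqslant C\oint_{|z|=R}|s|^2\,d\theta$.

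First continue by $\re P_e+c_e$ over $B_{R/2}$. This competitor gives
\[
\calE_R(f)\leqslant C\tau(R)\leqslant CR\,\frac{d}{dR}\calE_R(f).
\]
If $\calE_R(f)$ were positive for some large $R$, it would grow at least
like $R^{1/C}$, contrary to \eqref{increment} and Proposition
\ref{expansion}. Hence $\calE(f)\leqslant0$ and $s$ has finite energy.
Consequently
\begin{equation}\label{small}
\liminf_{R\to\infty}\tau(R)=0\quad\text{and}\quad
\oint_{|z|=R}|s|^2\,d\theta=o(\log R).
\end{equation}

Next use $\pi_*u_Y$ on $B_{\sqrt R}$. Cut off the decaying terms of its
expansion on $\{\sqrt R\leqslant|z|\leqslant2\sqrt R\}$, and pass from
$\re b_{e,0}$ to $c_e$ linearly in $\log|z|$ on
$\{2\sqrt R\leqslant|z|\leqslant R/2\}$. By \eqref{increment},
\[
\calE_R(f)\leqslant\calE(Y)+o(1)
+\frac{C\big(1+\sum|c_e|^2\big)}{\log R}+C\tau(R),
\]
and the second assertion follows from \eqref{small}.
\end{proof}

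\begin{prop}\label{isotropic}
If $V$ is isotropic, then $f$ is holomorphic.
\end{prop}

\begin{proof}
Write $f=\pi_*u$, and let $\Pi$ be the Hermitian orthogonal projection of
$\C^m$ onto $V$. Then
\[
|\nabla u|^2=4\big(|\Pi u_z|^2-|\Pi u_{\bar z}|^2\big)
+4\big(|\Pi u_{\bar z}|^2+|u_z-\Pi u_z|^2\big).
\]
By Stokes's theorem, the integral of the first term over $\pi^{-1}(B_R)$
is $2\oint\im(\Pi u_\theta\cdot\overline{\Pi u})\,d\theta$. Since $V$ is
isotropic, $\Pi$ annihilates $\bar V$, and so $\Pi u=\frac12P_e+\Pi s$ on
the boundary. The part of the boundary integral which is quadratic in
$P_e$ equals $N(R)$, and the mixed part equals
$2\oint s\cdot\rd_\nu p$. The part which is quadratic in $s$ is
$O(\tau(R))$, by Wirtinger's inequality on each loop. Thus
\[
4\int_{\pi^{-1}(B_R)}|u_z-\Pi u_z|^2\,dxdy
\leqslant\calE_R(f)+C\tau(R)\leqslant C\tau(R).
\]
By \eqref{small}, $u_z\in V$ everywhere.
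\end{proof}

The plan of the proof of Theorem \ref{main} can now be described. On
fillings of genus zero there are no periods, so $\Gamma$ depends
holomorphically on the filling. By Proposition \ref{compare} its real
part is bounded above, and this forces $\Gamma$ to be constant. What has
to be decided is whether the constancy of $\Gamma$ makes $V$ isotropic.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}
\label{proof}

We may assume that $Q\geqslant2$. Let $\calR$ be the space of rational
functions
\[
\pi(w)=c+\sum_e\sum_{j=1}^{q_e}\frac{c_{e,j}}{(w-w_e)^j},\qquad
c_{e,q_e}=\gamma_e^{q_e}\ne0 ,
\]
with distinct poles $w_e\in\C$. The root $\gamma_e$ is part of the data;
it fixes the co-ordinate $\ze$ at $w_e$. Thus $\calR$ is a Zariski open
subset of an affine space, and each of its points is a filling. For such
a filling $u_Y=\re\ph$, where $\ph$ is the sum of the principal parts of
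the $P_e(\ze)$ at the points $w_e$. Hence $\Gamma$ is a regular function
on $\calR$. A non-constant regular function omits only finitely many
values, so Proposition \ref{compare} and \eqref{EY} show that
\begin{equation}\label{constant}
\Gamma\text{ is constant on }\calR .
\end{equation}

Let $\calI$ be the variety of pairs $(\pi,p)$, where $\pi\in\calR$,
$p\in\C$ is not a pole and $\pi'(p)=0$. It is irreducible. Indeed, if
some $q_e\geqslant2$, we can solve $\pi'(p)=0$ for $c_{e,1}$, and
otherwise this equation is linear in the $\gamma_e$. The equations
$\pi'(p)=\pi''(p)=0$ are two independent linear conditions on the
$c_{e,j}$. Therefore a generic $\pi$ has, apart from its poles, exactly
$\mu:=Q+E-2$ critical points $p_1,\dots,p_\mu$, all finite and simple.
By Riemann's existence theorem, the critical values
$\lambda_i:=\pi(p_i)$ are local co-ordinates near such a $\pi$, modulo
M\"obius transformations of $w$. We work in one small co-ordinate
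neighbourhood and write $\rd_i:=\rd/\rd\lambda_i$. When $\rd_i$ acts on a
function on the filling, the value of $\pi$ is held fixed.

Define a local co-ordinate $x_i$ at $p_i$ by
$\pi=\lambda_i+\frac12x_i^2$. Let $\ph^{(l)}$ be the rational function
formed in the same way as $\ph$, but from $(d/dz)^lP_e$, where
$z=\ze^{q_e}$. We put
\[
\psi_i^l:=\frac{d\ph^{(l)}}{dx_i}(p_i)\in V .
\]
Formula \eqref{rauch} below is Rauch's variational formula \cite{R}. It
and \eqref{shift} form a linear system which is familiar in the theory of
Hurwitz spaces; see \cite{D}. We include the short derivation.

\begin{lem}\label{system}
There are nowhere vanishing functions $\beta_{ij}$, $i\ne j$, such that
\begin{align}
\rd_i\psi_j^l&=\beta_{ij}\psi_i^l\qquad(i\ne j),\label{rauch}\\
\textstyle\sum_j\rd_j\psi_i^l&=\psi_i^{l+1},\label{shift}\\
\rd_i\Gamma&=-\psi_i^0\cdot\psi_i^0.\label{dG}
\end{align}
Moreover, at each point the vectors $\psi_i^l$, $1\leqslant i\leqslant\mu$,
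$l\geqslant0$, span $V$.
\end{lem}

\begin{proof}
Let $\chi_i$ be a rational function whose only pole is at $p_i$, with
principal part $1/x_i$. We have $\rd_ix_i=-1/x_i$, while $\rd_i$
annihilates the other $x_j$ and the co-ordinates $\ze$. Therefore
\[
\rd_i\ph^{(l)}=-\psi_i^l\chi_i+\text{const}.
\]
This gives \eqref{rauch} with $\beta_{ij}=-(d\chi_i/dx_j)(p_j)$, which is
not zero because $\chi_i$ has degree one. A comparison of principal parts
also gives, up to an additive constant,
\begin{equation}\label{next}
\ph^{(l+1)}=\frac{d\ph^{(l)}}{d\pi}-\sum_j\psi_j^l\chi_j
=\Big(\frac{d}{d\pi}+\sum_j\rd_j\Big)\ph^{(l)} .
\end{equation}
The operator in parentheses annihilates $x_i$, so \eqref{shift} follows
on taking the coefficient of $x_i$. Next,
$\Gamma=-\sum_e\Res_{w_e}\ph\cdot dP_e$, and by the residue theorem
\[
\rd_i\Gamma=-\sum_e\Res_{w_e}\rd_i\ph\cdot d\ph
=\Res_{p_i}\rd_i\ph\cdot d\ph=-\psi_i^0\cdot\psi_i^0 .
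\]

Finally, suppose that a linear form $\ell$ on $\C^m$ annihilates all the
$\psi_i^l$ at some point. Since $\ph^{(l)}=0$ for large $l$, descending
induction in the first equality of \eqref{next} shows that
$\ell\circ\ph$ is a polynomial in $\pi$. So all the $\ell\circ P_e$ are
the same polynomial in $z$. By \eqref{balanced} this polynomial is zero,
and $\ell$ annihilates $V$.
\end{proof}

\begin{lem}\label{gram}
Suppose that $V$ is not isotropic. Then there are an even integer
$n\geqslant2$ and functions $A_i$, none of them identically zero, such
that
\begin{equation}\label{M}
\psi_i^a\cdot\psi_j^b=
\begin{cases}0&\text{if }a+b<n,\\
(-1)^b\de_{ij}A_i&\text{if }a+b=n.\end{cases}
\end{equation}
The function $A_i$ depends only on $\lambda_i$.
\end{lem}

\begin{proof}
Write $M_{ij}^{a,b}:=\psi_i^a\cdot\psi_j^b$. By Lemma \ref{system} these
functions do not all vanish identically. Let $n$ be the least value of
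$a+b$ for which one of them does not. By \eqref{constant} and \eqref{dG},
$M_{ii}^{0,0}=0$. Applying $\rd_j$ with $j\ne i$ gives
$2\beta_{ji}M_{ij}^{0,0}=0$. Hence $n\geqslant1$.

By \eqref{rauch} and \eqref{shift}, $\rd_i\psi_i^a$ differs from
$\psi_i^{a+1}$ by a linear combination of the $\psi_j^a$. Take
$a+b=n-1$ and differentiate the identities $M_{ij}^{a,b}=0$. We obtain
\[
M_{ij}^{a+1,b}=M_{ij}^{a,b+1}=0\quad(i\ne j),\qquad
M_{ii}^{a+1,b}+M_{ii}^{a,b+1}=0 .
\]
This is \eqref{M}, with $A_i:=M_{ii}^{n,0}$. Some $A_i$ is not
identically zero, and $M_{ii}^{n,0}=M_{ii}^{0,n}$, so $n$ is even. For
$j\ne i$ we have
$\rd_jA_i=\beta_{ji}(M_{ji}^{n,0}+M_{ij}^{n,0})=0$. Finally, $A_i$ is the
value at $(\pi,p_i)$ of the rational function
\begin{equation}\label{A}
A(\pi,p):=\frac{(\ph^{(n)})'(p)\cdot\ph'(p)}{\pi''(p)}
\end{equation}
on $\calI$. Since $\calI$ is irreducible, no $A_i$ vanishes identically.
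\end{proof}

\begin{lem}\label{ends}
If $E\geqslant2$, then $V$ is isotropic.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{gram}, the rational functions $A$ and
$\lambda:=\pi(p)$ on $\calI$ satisfy $dA\wedge d\lambda=0$. They are
therefore algebraically dependent: $F(A,\lambda)=0$ for some irreducible
polynomial $F$. We shall show that $F(0,z_0)=0$ for every $z_0\in\C$.
Then $F$ is a constant multiple of its first variable, so $A\equiv0$,
which contradicts Lemma \ref{gram}.

We do this by pinching a neck. Divide the ends into two non-empty groups.
For $j=1,2$, choose a rational function $\pi_j$ with one pole of order
$q_e$ for each end in the $j$-th group. We require that all the poles lie
in $\C\setminus\{0\}$, and that $\pi_j(0)=0$ and $\pi_j'(0)\ne0$. For
small $\eta>0$,
\[
\pi(w):=z_0+\pi_1(w)+\pi_2(\eta^2/w)
\]
defines a point of $\calR$. It has a critical point $p=\eta y$, where
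$y^2\to\pi_2'(0)/\pi_1'(0)$ as $\eta\to0$. At this point
\[
\pi(p)\to z_0\quad\text{and}\quad
\pi''(p)=\frac{2\pi_2'(0)}{\eta y^3}+O(1)\to\infty .
\]
Up to a constant, each $\ph^{(l)}$ has the form
$\ph_1(w)+\ph_2(\eta^2/w)$. Here $\ph_j$ is a rational function with
poles only at the poles of $\pi_j$, and its coefficients stay bounded as
$\eta\to0$. Hence
\[
(\ph^{(l)})'(p)=\ph_1'(\eta y)-y^{-2}\ph_2'(\eta/y)
\]
stays bounded. By \eqref{A}, $A(\pi,p)\to0$, and so $F(0,z_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ is not holomorphic. By Proposition \ref{isotropic}, $V$
is not isotropic, whichever representation \eqref{form} is used. By Lemma
\ref{ends} we have $E=1$, and so (i) fails.

There is now a single polynomial $P$, with $q_e=Q$ and $\mu=Q-1$. The
remainder $s$ is a single-valued harmonic function of finite energy, so
it is bounded, and $\alpha=(\deg P)/Q$. Choose a point at which no $A_i$
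vanishes. By \eqref{M}, the Gram matrix of the vectors $\psi_i^a$,
$1\leqslant i\leqslant Q-1$, $0\leqslant a\leqslant n$, has zero blocks
above the anti-diagonal and invertible blocks on it. These vectors are
therefore linearly independent, and
\begin{equation}\label{dim}
m\geqslant\dim V\geqslant(n+1)(Q-1)\geqslant3(Q-1).
\end{equation}
So (ii) fails. The $Q-1$ independent vectors $\psi_i^n$ are combinations
of the coefficients of the positive powers of $\ze$ in $(d/dz)^nP$. Hence
$\deg P-nQ\geqslant Q-1$, which gives $\alpha\geqslant3-\frac1Q$. So
(iii) fails as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $f$ is homogeneous and $E=1$, then $P$ has at most one term, which is
incompatible with \eqref{dim}. This proves (a). The function $f$ counted
twice satisfies (i), so it is holomorphic if it is a minimiser.
Conversely, it is a minimiser if it is holomorphic \cite{A}, \cite{Sp}.
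This proves (b).
\end{proof}

\section{More on two-valued functions}\label{more}

By Proposition \ref{isotropic} and Lemma \ref{ends}, we need only
consider $Q=2$ and $E=1$. Then $\ze^2=z$, and $P=\sum a_k\ze^k$ is odd by
\eqref{balanced}. A filling is a curve $y^2=\prod(z-\lambda_i)$ with an
odd number of distinct branch values $\lambda_i$. We call a function on
it \emph{odd} if it changes sign with $y$.

For odd $k>0$, let $\ph_k$ be the odd complex harmonic function on $Y$
with the expansion
\[
\ph_k=\ze^k+\sum_{l\geqslant1}
\big(b_{kl}\ze^{-l}+b'_{kl}\bar\ze^{-l}\big)
\]
at infinity. We write $\|\cdot\|$ for the $L^2$ norm on $Y$ with respect
to the area element pulled back from the $z$-plane, and set
\[
S_{kl}:=l\,b_{kl},\qquad H_k:=\|\rd_{\bar z}\ph_k\|^2,\qquad
T:=S_{33}-\tfrac65S_{15}.
\]
Green's formula gives $S_{kl}=S_{lk}$ and
$\int_Y\rd_{\bar z}\ph_k\,\overline{\rd_{\bar z}\ph_l}=-\pi l\,b'_{kl}$.
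Since $u_Y=\re\sum a_k\ph_k$, formula \eqref{EY} becomes
\begin{equation}\label{E2}
\calE(Y)=2\Big\|\sum_ka_k\,\rd_{\bar z}\ph_k\Big\|^2
-2\pi\re\sum_{k,l}(a_k\cdot a_l)S_{kl}.
\end{equation}
If all the branch values are multiplied by $\rho>0$, then $H_k$ is
multiplied by $\rho^k$ and $T$ by $\rho^3$.

\begin{proof}[Proof of the first part of Theorem \ref{two}]
Here $P=a_1\ze+a_3\ze^3+a_5\ze^5$. On the filling $z=w^2+\lambda$, the
vector $\psi_1^0$ is a constant non-zero multiple of
$a_1+\frac32\lambda a_3+\frac{15}8\lambda^2a_5$. Its square vanishes for
all $\lambda$, by \eqref{constant} and \eqref{dG}. Therefore
\[
a_1\cdot a_1=a_1\cdot a_3=a_3\cdot a_5=a_5\cdot a_5=0,\qquad
a_1\cdot a_5=-\tfrac35\,a_3\cdot a_3 .
\]
Now use the filling $y^2=z^3+c$ of genus one. On it $\ph_3=y$ and
$\ph_5=zy$ are holomorphic, $S_{33}=\frac32c$ and $S_{15}=\frac12c$. By
\eqref{E2} and scaling,
\[
\calE(Y)=C|a_1|^2|c|^{1/3}-\tfrac{9\pi}5\re(c\,a_3\cdot a_3).
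\]
By Proposition \ref{compare} this is bounded below as $c$ ranges over
$\C\setminus\{0\}$. Hence $a_3\cdot a_3=0$. So $V$ is isotropic, and $f$
is holomorphic by Proposition \ref{isotropic}.
\end{proof}

For the function $f_\ep$ in \eqref{example}, let $e_j\in\C^8$ be the
vector $(1,-i)$ in the $j$-th pair of real co-ordinates. Then
\[
a_1=e_1-\tfrac65\ep\bar e_3,\qquad a_3=e_2+\ep\bar e_2,\qquad
a_5=e_3,\qquad a_7=e_4 .
\]
The $z$-derivatives of the sheets span the same space as these four
vectors, and $a_3\cdot a_3=4\ep$. So $f_\ep$ is not holomorphic. The
$a_k$ are mutually orthogonal for the Hermitian product, and \eqref{E2}
gives
\begin{equation}\label{Eeps}
\calE(Y)\geqslant4(H_1+H_3+H_5+H_7)-8\pi\ep|T| .
\end{equation}
We have to bound $T$ by the $H_k$, with constants that do not depend on
the genus.

\begin{lem}\label{uniform}
Let $Y$ be a filling whose branch values lie in $\{|z|\leqslant1\}$, and
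let $k\leqslant7$ be odd. The following estimates hold, with constants
independent of $Y$.
\begin{enumerate}[(a)]
\item $H_k\leqslant C$, and $|\ph_k-\ze^k|\leqslant C|\ze|^{-1}$ for
$|z|\geqslant2$. Over any fixed disc, the supremum and the energy of
$\ph_k$ are bounded.
\item $|T|\leqslant CH_1$.
\item $|b_{k1}|^2H_1\leqslant C(H_k+H_{k+2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi$ be a cut-off function which vanishes for $|z|\leqslant1$
and equals $1$ for $|z|\geqslant2$. The function $\xi:=\ph_k-\chi\ze^k$
is odd and decays at infinity. Its Laplacian is a fixed function
supported over the annulus $1\leqslant|z|\leqslant2$, where odd functions
satisfy a Poincar\'e inequality. Integration by parts therefore gives
$\|\nabla\xi\|\leqslant C$. This bounds $H_k$ and the local energies. It
also bounds the energy of $\ph_k-\ze^k$ on $|\ze|>1$, and the pointwise
bounds follow from the series expansion and the maximum principle.

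Before going on we record two identities. Suppose that $\xi=F-\ph_k$ is
$O(|\ze|^{-1})$, and that its gradient in the co-ordinate $\ze$ is
$O(|\ze|^{-2})$. Then $\|\xi_z\|=\|\xi_{\bar z}\|$, and $\xi_{\bar z}$ is
orthogonal to $\rd_{\bar z}\ph_k$. Hence
\begin{equation}\label{pyth}
\|F_{\bar z}\|^2=H_k+\tfrac14\|\nabla(F-\ph_k)\|^2 .
\end{equation}
If $F_k=\ze^k$ and $F_l=\ze^l$ outside a compact set, then
$\nabla F_k\cdot\nabla F_l$ has compact support, and Green's formula
gives
\begin{equation}\label{bilinear}
\int_Y\nabla F_k\cdot\nabla F_l
=-4\pi S_{kl}+\int_Y\nabla(F_k-\ph_k)\cdot\nabla(F_l-\ph_l).
\end{equation}

(b) Let $v$ be obtained from $\ph_1$ by cutting off $\ph_1-\ze$ on
$R\leqslant|z|\leqslant2R$. By (a), the function $c:=z-v^2$ is bounded
independently of $Y$ and $R$. Also $\|v_{\bar z}\|^2\to H_1$ as
$R\to\infty$. Put
\[
F_1:=v,\qquad F_3:=\tfrac12(3zv-v^3),\qquad
F_5:=\tfrac18(15z^2v-10zv^3+3v^5).
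\]
Then $F_k=\ze^k$ outside a compact set, and
\[
dF_3=\tfrac32c\,dv+\tfrac32v\,dz,\qquad
dF_5=\tfrac{15}8c^2\,dv+\tfrac54(3zv-v^3)\,dz .
\]
Recall that
$\nabla F\cdot\nabla F'=2(F_zF'_{\bar z}+F_{\bar z}F'_z)$. In the
following combination the terms in $v_zv_{\bar z}$ cancel, and we are
left with
\begin{equation}\label{null}
\nabla F_3\cdot\nabla F_3-\tfrac65\nabla F_1\cdot\nabla F_5
=-6v^3v_{\bar z}=-\tfrac32\rd_{\bar z}(v^4-z^2).
\end{equation}
The function $v^4-z^2$ has compact support, so \eqref{null} has integral
zero. By \eqref{pyth} and the bound on $c$, we have
$\|\nabla(F_k-\ph_k)\|\leqslant2\|\rd_{\bar z}F_k\|
\leqslant C\|v_{\bar z}\|$. Now \eqref{bilinear} gives
$|T|\leqslant C\|v_{\bar z}\|^2$, and we let $R\to\infty$.

(c) Let $\tilde\ph_k$ be obtained from $\ph_k$ by cutting off the
anti-holomorphic part $\sum b'_{kl}\bar\ze^{-l}$ on
$2\leqslant|z|\leqslant3$. Then $\rd_{\bar z}\tilde\ph_k$ is supported
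over $|z|\leqslant3$, and $\|\rd_{\bar z}\tilde\ph_k\|^2\leqslant CH_k$.
The function $F:=z\tilde\ph_k-\ph_{k+2}$ equals
$b_{k1}\ze+O(|\ze|^{-1})$ at infinity. If $b_{k1}\ne0$, we apply
\eqref{pyth} to $F/b_{k1}$ and obtain
\[
|b_{k1}|^2H_1\leqslant\|F_{\bar z}\|^2\leqslant C(H_k+H_{k+2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{two}]
Suppose that, for a sequence $\ep\to0$, the function $f_\ep$ is not
minimising in some disc $B_R$. We may assume that $R\geqslant1$. All the
objects below depend on $\ep$, and limits are taken along subsequences.
Let $g$ be a minimiser in $B_R$ with the boundary values of $f_\ep$,
extended by $f_\ep$ outside $B_R$. It is balanced.

We first show that the two values of $g$ are distinct for
$|z|\geqslant(1-\de)R$, where $\de>0$ does not depend on $\ep$. The
function $R^{-7/2}g(Rz)$ has bounded energy on $B_2$. For
$1\leqslant|z|\leqslant2$ it is uniformly Lipschitz, and its two values
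are at least $2$ apart. Let $|z_0|=1$. By the Courant--Lebesgue lemma,
there is $r\in(2\de,\sqrt\de)$ such that its oscillation on
$\rd B_r(z_0)$ is at most $C|\log\de|^{-1/2}$. If $\de$ is small, (F4)
applied on $B_r(z_0)\cap B_1$ shows that the two values stay apart
throughout $B_r(z_0)$, as required.

By (F2), $g$ therefore has finitely many singular points. Hence
$g=\pi_*u$, where $u$ is an odd $W^{1,2}_{\rm loc}$ map on a filling $Y$
and $u=\re P$ for $|z|\geqslant R$. Since $u_Y$ is harmonic and
$\calE(f_\ep)=0$,
\begin{equation}\label{negative}
\calE(Y)+\|\nabla(u-u_Y)\|^2=\calE(g)
=\Dir(g;B_R)-\Dir(f_\ep;B_R)<0 .
\end{equation}
In particular $Y$ is not the filling $y^2=z$. So the largest modulus
$\rho$ of a branch value is positive, and $\rho\leqslant(1-\de)R$. From
now on $\ph_k$, $b_{kl}$, $H_k$ and $T$ refer to the filling obtained by
dividing the branch values by $\rho$. By \eqref{Eeps}, \eqref{negative}
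and Lemma \ref{uniform}(b),
\begin{equation}\label{key}
4(\rho H_1+\rho^3H_3+\rho^5H_5+\rho^7H_7)+\|\nabla(u-u_Y)\|^2
<C\ep\rho^3H_1 .
\end{equation}
It follows that $H_1>0$, that $\rho\to\infty$ and that $H_k/H_1\to0$ for
$k=3,5,7$. By Lemma \ref{uniform}(a) and (c),
\[
H_3,\ H_5,\ H_7\to0\quad\text{and}\quad b_{31},\ b_{51}\to0 .
\]

Let $k,l\in\{3,5,7\}$. The product $\ph_k\ph_l$ is a function of $z$. It
is locally bounded in $W^{1,2}$, and its $\bar z$-derivative tends to
zero in $L^2_{\rm loc}$. So it converges in $L^2_{\rm loc}$ to an entire
function. For $|z|>2$, the function $\ph_k$ converges to a holomorphic
function $\Phi_k$, and
\[
\Phi_3=\ze^3+O(\ze^{-3}),\qquad\Phi_5=\ze^5+O(\ze^{-3}),\qquad
\Phi_7=\ze^7+O(\ze^{-1}).
\]
The squares of $z\Phi_3-\Phi_5$ and $z\Phi_5-\Phi_7$ extend to entire
functions which tend to zero at infinity. Hence $\Phi_5=z\Phi_3$ and
$\Phi_7=z\Phi_5$. The first of these identities gives
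$\Phi_3=\ze^3+O(\ze^{-5})$, so the entire function $\Phi_3^2-z^3$ also
vanishes. We conclude that
\begin{equation}\label{limit}
\ph_7^2\to z^7\quad\text{in }L^2_{\rm loc}(\C).
\end{equation}

Finally, consider $\tilde g(z):=\rho^{-7/2}g(\rho z)$. Under the same
rescaling, the last component of $u_Y$ becomes $\ph_7$, and the other
three tend to zero locally, both uniformly and in energy. By \eqref{key},
the rescaling of $u-u_Y$ has energy $O(\rho^{-4})$. This map is odd, so
its modulus is a function of $z$, and it is small in $L^2$ on
$2<|z|<3$. By the Poincar\'e inequality in the plane, the modulus tends
to zero in $L^2_{\rm loc}$. Together with \eqref{limit}, this shows that
$\tilde g$ is locally bounded in $W^{1,2}$ and that
$|\tilde g|^2\to2|z|^7$ in $L^1_{\rm loc}$.

Since $\tilde g$ is minimising in $B_{1+\de}$, (F1) shows that this
convergence is uniform on the unit circle. But there is a branch value on
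that circle, and both values of $\tilde g$ vanish there. This
contradiction proves that $f_\ep$ is an entire minimiser for all small
$\ep$.
\end{proof}

\end{document}
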